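\documentclass[reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A spectra comparison theorem, uniform in the index]{A spectra comparison theorem, uniform in the index and with optimal exponent}
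\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,g_0)$ be a closed $n$-manifold of bounded geometry, and let $(Y,g)$ be a closed $n$-manifold with a map onto $X$ of non zero absolute degree which increases distances by at most $\eps$. Suppose that $\Vol_g(Y)\le(1+\delta)\Vol_{g_0}(X)$. We prove that $\lambda_k(Y,g)\le(1+C(\eps+\delta)^{1/n})\lambda_k(X,g_0)$ for all $k$, with $C$ independent of $k$, and that the relative error is also at most $C(\eps+\delta)k^{1-1/n}$. Metrics on the sphere show that all these exponents are optimal. Nothing is assumed on the curvature of $(Y,g)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper bounds the whole spectrum of a Riemannian manifold $(Y,g)$, whose local geometry is unknown, by the spectrum of a nearby manifold $(X,g_0)$ of bounded geometry, with a single relative error for all eigenvalues (Theorem \ref{main}). Manifolds are closed, connected and of dimension $n\ge2$. The eigenvalues of the Laplace-Beltrami operator are written $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, with multiplicity.

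Under a uniform lower bound on the Ricci curvature, each eigenvalue is continuous for the measured Gromov-Hausdorff topology, by J.~Cheeger and T.~Colding \cite{ChCo}. Without curvature bounds only upper semicontinuity survives. It was proved by K.~Fukaya \cite{Fuk} for the same topology, and by J.~Portegies \cite{Por} for intrinsic flat convergence without loss of volume. These are convergence results for a fixed index. D.~Burago, S.~Ivanov and Y.~Kurylev \cite{BIK} gave quantitative estimates for the low eigenvalues of a different, non local, operator.

The closest earlier result is due to F.~Cerocchi \cite[Theorem 1.2]{Cer}. Denote by $\sigma_0$ the sectional curvature of $g_0$, and assume that
\begin{equation}\label{bg}
\diam(X,g_0)\le D,\qquad \inj(X,g_0)\ge i_0,\qquad |\sigma_0|\le\kappa^2 .
\end{equation}
Cerocchi considers a continuous Gromov-Hausdorff $\eps$-approximation $Y\to X$ of non zero absolute degree, with $\eps$ small in terms of $n,i_0,\kappa$, and supposes that $[1-10n(n+1)(\kappa\eps)^{1/4}]\Vol_g(Y)<\Vol_{g_0}(X)$. He obtains
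\begin{equation}\label{cer}
\lambda_k(Y,g)\le\big(1+C_1(\kappa\eps)^{1/16}\big)\big(1+C_2(\kappa\eps)^{1/8}\big)\lambda_k(X,g_0),
\end{equation}
where $C_1$ depends on $n$, and $C_2$ grows like $\lambda_k(X,g_0)^{n/2}$, that is, like $k$. For a given pair of manifolds this error tends to infinity with $k$, although the ratio of the eigenvalues has a finite limit by Weyl's formula. We remove this growth and determine the best exponents.

\begin{thm}\label{main}
Let $(X^n,g_0)$ satisfy \eqref{bg} and put $r_0=\min\{i_0,1/\kappa\}$. There are constants $\eps_0=\eps_0(n)\in(0,1]$ and $C=C(n,D/r_0)$ with the following property. Let $(Y^n,g)$ admit a continuous map $f:Y\to X$ of non zero absolute degree such that
\begin{gather}
d_{g_0}(f(y),f(y'))\le d_g(y,y')+\eps\quad\text{for all }y,y'\in Y,\label{dist}\\
\Vol_g(Y)\le(1+\delta)\Vol_{g_0}(X),\label{vol}
\end{gather}
where $0\le\eps\le\eps_0r_0$ and $0\le\delta\le1$. Put $\eta=\eps/r_0+\delta$. Then, for every $k\ge1$,
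\begin{equation}\label{profile}
\frac{\lambda_k(Y,g)}{\lambda_k(X,g_0)}\le1+C\min\Big\{\eta\,k^{1-\frac1n},\ k^{-\frac1n}+\eta^{\frac12}\Big\}.
\end{equation}
In particular, for every $k$,
\begin{equation}\label{uniform}
\lambda_k(Y,g)\le\big(1+C\eta^{1/n}\big)\,\lambda_k(X,g_0).
\end{equation}
\end{thm}

\begin{thm}\label{sharp}
Let $(\sphere^n,g_0)$ be the unit sphere, let $m\ge1$, and let $k$ be the largest index with $\lambda_k(\sphere^n,g_0)=m(m+n-1)$. Let $0<\eps\le1$, $0\le\delta\le1$ and $\eta=\eps+\delta$. There is a smooth metric $g$ on $\sphere^n$ with $|d_g-d_{g_0}|\le\eps$ and $\Vol_g(\sphere^n)\le(1+\delta)\Vol_{g_0}(\sphere^n)$ such that
\[
\frac{\lambda_k(\sphere^n,g)}{\lambda_k(\sphere^n,g_0)}\ge1+c\,\eps+c\min\Big\{\eta\,k^{1-\frac1n},\ k^{-\frac1n}\Big\},\qquad c=c(n)>0 .
\]
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Taking $m=\lceil\eta^{-1/n}\rceil$ shows that the exponent $1/n$ in \eqref{uniform} is optimal in every dimension. It is optimal in $\eps$ when $\delta=0$, and in $\delta$ however small $\eps$ is. The linear rate for a fixed index and the factor $k^{1-1/n}$ are optimal as well. More precisely, along the indices of Theorem \ref{sharp} the two theorems agree, up to constants, for all $k\le\eta^{-n/2}$.
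\item Under the assumptions of \cite{Cer} one has $\delta=O(\eps^{1/4})$. The error of order $\eps^{1/16}+k\eps^{1/8}$ in \eqref{cer} then becomes $O(\min\{\eps^{1/4}k^{1-1/n},\eps^{1/(4n)}\})$. Unlike those in \eqref{cer}, our constants are not computed explicitly, and they involve $i_0$.
\item Condition \eqref{dist} is only one half of the definition of an $\eps$-approximation. The degree is used only through the fact that every map homotopic to $f$ is onto (see \cite{Eps}), so no orientability is needed.
\item The reverse inequality fails even for $k=1$, because $Y$ may contain narrow necks \cite[Example 4.3]{Cer}.
\item One question is left open. For $k>\eta^{-n/2}$ the error in \eqref{profile} is of order $\eta^{1/2}$, while our examples give only $\eps+k^{-1/n}$. We do not know whether $\eta^{1/2}$ can be replaced by $\eta$. This would have no effect on \eqref{uniform}.
\end{enumerate}
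\end{rmk}

As in \cite{Cer}, we transplant functions from $X$ to $Y$ by a map $F$ of almost minimal energy. The tensor $dF\,dF^t-\Id$ has size $\sqrt\eta$ in $L^2$. The main geometric point is that it has size $\eta$ in a weak sense (Lemma \ref{weak}). The theorem then follows from a statement which concerns $X$ alone.

\smallskip
\noindent\textbf{Conventions.} From now on both metrics are rescaled so that $r_0=1$. Thus $|\sigma_0|\le1$, $\inj(X,g_0)\ge1$ and $\diam(X,g_0)\le D$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $n$ and $D$ unless otherwise stated. The measure of $X$ is $v_0$, the norms $\|\cdot\|_p$ are taken with respect to $v_0$, and $\|\cdot\|=\|\cdot\|_2$. Tensors carry the Hilbert-Schmidt norm, and vectors are identified with covectors. We write $\Delta\ge0$ for the Laplacian of $X$, $\lambda_j=\mu_j^2$ for its eigenvalues, and $(\phi_j)$ for a real orthonormal basis of eigenfunctions.

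\begin{prop}\label{tech}
Let $0<\eta\le2$ and $C_0\ge1$. Let $\nu$ be a positive measure and $h$ a field of symmetric $2$-tensors on $X$, with $\nu(X)\le C_0\eta$ and $\|h\|^2\le C_0\eta$. Let $q$ be a non negative quadratic form on $C^\infty(X)$ such that, for all $u$,
\begin{align}
q(u)&\le\|du\|^2+\int_X|du|^2\,d\nu+C_0\,\eta\,\|du\|\,\|\nabla du\|,\label{Q1}\\
q(u)&\le\|du\|^2+\int_X|du|^2\,d\nu+\int_Xh(du,du)\,dv_0 .\label{Q2}
\end{align}
Let $\Lambda_k$ be the infimum, over subspaces $\cV\subset C^\infty(X)$ of dimension $k+1$, of $\max_{u\in\cV\setminus\{0\}}q(u)/\|u\|^2$. Then, with $C=C(n,D,C_0)$,
\[
\Lambda_k\le\Big(1+C\min\big\{\eta k^{1-\frac1n},\,k^{-\frac1n}+\eta^{\frac12}\big\}\Big)\lambda_k\qquad(k\ge1).
\]
\end{prop}

\section{Geometric-analytic tools}\label{tools}

We use the following classical facts. By comparison geometry, $c\le\Vol_{g_0}(X)\le C$. If $r=d_x$ is the distance from a point $x$, then for $0<r\le1/2$
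\begin{equation}\label{comp}
|\nabla dr|\le C/r,\qquad |\Delta r+(n-1)/r|\le Cr,
\end{equation}
and the volume density in normal coordinates is $1+O(r^2)$; these local constants depend only on $n$. The estimates of Cheng, Li-Yau and Gromov recalled in \cite[\S1]{Cer} give
\begin{equation}\label{rough}
c\,k^{1/n}\le\mu_k\le C\,k^{1/n}\qquad(k\ge1).
\end{equation}
Bochner's formula gives
\begin{equation}\label{boch}
\|\nabla du\|^2\le\|\Delta u\|^2+(n-1)\|du\|^2 .
\end{equation}
For $\mu\ge1$ put
\[
P=e^{-\Delta/\mu^2},\qquad \cD u=(\mu u,du).
\]
The operator $P$ is a contraction of $L^2$ and of $L^\infty$. The heat kernel bound of \cite{LY} and the reverse local Poincar\'e inequality \cite[\S4.7]{BGL} give
\begin{equation}\label{heat}
\|Pu\|\le C\mu^{\frac n2}\|u\|_1,\quad \|Pu\|_\infty\le C\mu^n\|u\|_1,\quad \|\cD Pu\|_\infty\le C\mu\|u\|_\infty .
\end{equation}

\begin{prop}\label{spec}
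Let $\mu\ge1$ and $x,y\in X$.
\begin{itemize}
\item[(i)] $\displaystyle\sum_{|\mu_j-\mu|\le1}|\cD\phi_j(x)|^2\le C\mu^{n+1}$.
\item[(ii)] If $|\sqrt\Lambda-\mu|\le\frac12$, then
$\displaystyle\bigg|\sum_{|\mu_j-\mu|\ge1,\ \mu_j\le2\mu}\frac{\cD\phi_j(x)\otimes\cD\phi_j(y)}{\lambda_j-\Lambda}\bigg|\le C\mu^n$.
\item[(iii)] There is $T_0=T_0(n,D)\ge1$ such that, if $\mu\ge T_0$ and $T\ge T_0$, at least $c\,T\mu^{n-1}$ of the $\mu_j$ lie in $(\mu,\mu+T]$.
\end{itemize}
\end{prop}

These estimates are of a known type. For a fixed metric, (i) and (iii) go back to the sharp Weyl law \cite{Hor}; see \cite{Don,Smi} for sup norm bounds under bounded curvature or with $C^{1,1}$ coefficients. Part (ii) is a variant of the uniform resolvent estimates of \cite{DKS,BSSY}, and we use the same kind of parametrix. We give a proof in order to control the constants. The cancellation in (ii) matters: summing absolute values would cost a logarithm in \eqref{uniform}.

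\subsection{A parametrix}
Let $1\le s\le\mu$, $\zeta=\mu+is$ and $z=\zeta^2$. The decaying fundamental solution of $\Delta-z$ in $\R^n$ is
\[
\Phi(r)=\frac i4\Big(\frac{\zeta}{2\pi r}\Big)^{\frac n2-1}H^{(1)}_{\frac n2-1}(\zeta r).
\]
The behaviour of Hankel functions at $0$ and at infinity \cite[Chapters III, VII]{Wat} gives
\begin{equation}\label{hankel}
\mu|\Phi|+|\Phi'|\le
\begin{cases}
C\,r^{1-n}&\text{if }r\le1/\mu,\\
C\,(\mu/r)^{\frac{n-1}2}e^{-sr}&\text{if }r\ge1/\mu,
\end{cases}
\end{equation}
and also $\mu|\Phi|\ge c(\mu/r)^{\frac{n-1}2}e^{-sr}$ for $r\ge C/\mu$.

Fix a smooth cut-off function $\chi_0$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. With $r=d_x$, put $u_x=\chi_0(r)\Phi(r)$. By Green's formula and \eqref{comp},
\[
(\Delta-z)u_x=\delta_x+R_x,\qquad |R_x|\le Cr(|\Phi|+|\Phi'|)\,\mathbf 1_{\{r\le1/2\}} .
\]
On $\{r\le1/\mu\}$, both $u_x$ and $R_x$ have $L^1$ norm at most $C\mu^{-2}$. On the complement, $|u_x|\le C\mu^{n-2}$, and the $L^2$ norms of $u_x$ and $R_x$ are at most $C\mu^{\frac{n-3}2}$ and $C\mu^{\frac{n-1}2}$. By \eqref{heat},
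\begin{equation}\label{Pu}
\|Pu_x\|_\infty\le C\mu^{n-2},\qquad\|Pu_x\|\le C\mu^{\frac{n-3}2},\qquad\|PR_x\|\le C\mu^{\frac{n-1}2}.
\end{equation}
Comparing Fourier coefficients, we find
\begin{equation}\label{G}
G_x:=\sum_j\frac{e^{-\lambda_j/\mu^2}}{\lambda_j-z}\,\phi_j(x)\,\phi_j=Pu_x-(\Delta-z)^{-1}PR_x .
\end{equation}
Moreover, for every $t\ge0$,
\begin{equation}\label{gap}
|t^2-z|\ge\mu\max\{s,|t-\mu|\}.
\end{equation}
In particular $\|G_x\|\le C\mu^{\frac{n-3}2}$.

\subsection{Proof of Proposition \ref{spec}}
(i) Take $s=1$. If $|\mu_j-\mu|\le1$, then $|\lambda_j-z|\le C\mu$ and $e^{-\lambda_j/\mu^2}\ge c$. So the bound on $\|G_x\|$ gives $\sum_{|\mu_j-\mu|\le1}\phi_j(x)^2\le C\mu^{n-1}$. A unit vector $u$ in the span of these $\phi_j$ is of the form $Pu'$, with $u'$ in the same span and $\|u'\|\le C$. Hence $\|\cD u\|_\infty\le C\mu\|u'\|_\infty\le C\mu^{\frac{n+1}2}$. Applying this to each component of $\cD u(x)$ gives (i) by duality.

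(ii) Take $s=1$ again. By \eqref{G} and \eqref{Pu},
\[
\Big|\sum_j\frac{e^{-2\lambda_j/\mu^2}}{\lambda_j-z}\phi_j(x)\phi_j(y)\Big|=\Big|P^2u_x(y)-\int_XG_y\,PR_x\,dv_0\Big|\le C\mu^{n-2}.
\]
Apply $\cD P$ in the variable $x$ and then in the variable $y$. By \eqref{heat},
\[
\Big|\sum_jb_0(\mu_j)\,\cD\phi_j(x)\otimes\cD\phi_j(y)\Big|\le C\mu^n,\qquad b_0(t)=\frac{e^{4-4t^2/\mu^2}}{t^2-z}.
\]
Put $b(t)=(t^2-\Lambda)^{-1}$ if $|t-\mu|\ge1$ and $t\le2\mu$, and $b(t)=0$ otherwise. Where $b\neq0$ we have $|t^2-\Lambda|\ge\mu|t-\mu|/4$ and $|e^{4-4t^2/\mu^2}-1|\le C|t-\mu|/\mu$. Since $|z-\Lambda|\le C\mu$, it follows from \eqref{gap} that, for all $t\ge0$,
\[
|b(t)-b_0(t)|\le\frac{C\,\mathbf 1_{\{t\le2\mu\}}}{\mu(1+|t-\mu|)^2}+\frac{C}{\mu^2}\,e^{-4t^2/\mu^2}.
\]
By (i) and the Cauchy-Schwarz inequality, the sum of $|\cD\phi_j(x)||\cD\phi_j(y)|$ over $\mu_j\in[l-1,l]$ is at most $C\max\{\mu,l\}^{n+1}$ for each integer $l\ge1$. Summing over $l$, we see that replacing $b_0$ by $b$ costs at most $C\mu^n$.

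(iii) Here $s$ will be large, and the constants do not depend on $s$ until it is fixed. Let $\psi=\chi_1(\mu r)u_x$, where $\chi_1$ is smooth, zero on $[0,1]$ and equal to $1$ on $[2,\infty)$. Suppose that $\mu\ge Cs$. Integrating the lower bound for $\Phi$ over $\frac1{8s}\le r\le\frac1{4s}$, and using \eqref{hankel}, we get
\[
\|\psi\|^2\ge c\,\mu^{n-3}/s,\qquad\|d\psi\|^2\le C\mu^{n-1}/s,\qquad\|u_x-\psi\|_1\le C\mu^{-2}.
\]
By Jensen's inequality, $\|P\psi\|^2\ge\|\psi\|^2\exp(-2\mu^{-2}\|d\psi\|^2/\|\psi\|^2)\ge c\mu^{n-3}/s$. Therefore \eqref{heat}, \eqref{Pu}, \eqref{G} and \eqref{gap} give
\[
\|G_x\|\ge\mu^{\frac{n-3}2}\big(c\,s^{-1/2}-C\mu^{-1/2}-Cs^{-1}\big).
\]
Fix $s=s(n,D)$ large. Squaring and integrating in $x$, we obtain for all large $\mu$
\[
\sum_je^{-2\lambda_j/\mu^2}|\lambda_j-z|^{-2}\ge c\,\mu^{n-3}.
\]
By (i), the interval $[l-1,l]$ contains at most $Cl^{n-1}$ of the $\mu_j$. By \eqref{gap}, the terms with $|\mu_j-\mu|>L$ thus contribute at most $C\mu^{n-3}/L$ for $L\ge1$, and every term is at most $\mu^{-2}$. So, for a fixed large $L$, at least $c\mu^{n-1}$ of the $\mu_j$ lie in $[\mu-L,\mu+L]$. Finally $(\mu,\mu+T]$ contains $\lfloor T/3L\rfloor$ disjoint closed intervals of length $2L$. \qed

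\section{Spectral comparison in the presence of a small perturbation of the energy}\label{forms}

In this section we prove Proposition \ref{tech}. We fix $k\ge1$, put $\mu=\mu_k$, and allow the constants to depend on $C_0$. Low and high frequencies are treated by two forms of the Birman-Schwinger argument.

\subsection{Two general lemmas}

\begin{lemma}\label{BS}
Let $H$ be an invertible symmetric operator on a finite dimensional Euclidean space $\cV$. Let $\Gamma$ be a linear map from $\cV$ to a Hilbert space, and $M$ a bounded self-adjoint operator on that space. If $\|\Gamma H^{-1}\Gamma^*M\|<1$, then $H+\Gamma^*M\Gamma$ is invertible and has as many negative eigenvalues as $H$.
\end{lemma}

\begin{proof}
If $(H+t\Gamma^*M\Gamma)u=0$ with $0\le t\le1$, then $\Gamma u=-t\Gamma H^{-1}\Gamma^*M\Gamma u$. Hence $\Gamma u=0$, and so $u=0$. Thus no eigenvalue crosses zero as $t$ goes from $0$ to $1$.
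\end{proof}

\begin{lemma}\label{crude}
We have $\Lambda_k\le C\lambda_k$. If $\mu\le T_0$, then $\Lambda_k\le(1+C\eta)\lambda_k$.
\end{lemma}

\begin{proof}
By Proposition \ref{spec}(i) and \eqref{rough}, $\sum_{j\le2k+1}|d\phi_j|^2\le Ck\lambda_k$ everywhere. By \eqref{Q2}, the trace of $q$ on the span of $\phi_0,\dots,\phi_{2k+1}$ is at most $Ck\lambda_k$. As $q\ge0$, at least $k+1$ of its $2k+2$ eigenvalues on this space are at most $C\lambda_k$.

If $\mu\le T_0$, then $\|du\|_\infty+\|\nabla du\|\le C\|u\|$ on the span of $\phi_0,\dots,\phi_k$, by Proposition \ref{spec}(i) and \eqref{boch}. Then \eqref{Q1} gives $\Lambda_k\le\lambda_k+C\eta$, and $\lambda_k\ge c$.
\end{proof}

\subsection{Low frequencies}

\begin{lemma}\label{low}
There is $c_1>0$ such that $\Lambda_k\le(1+C\eta\mu^{n-1})\lambda_k$ whenever $\mu\ge1$ and $\eta\mu^n\le c_1$.
\end{lemma}

\begin{proof}
Put $\Lambda=\mu^2+K\eta\mu^{n+1}$, where the constant $K$ is chosen below. We require $Kc_1\le1$, so that $\mu<\sqrt\Lambda\le\mu+\frac12$. Let $\cV$ be spanned by $\phi_0,\dots,\phi_k$ and by the $\phi_j$ with $\mu+1\le\mu_j\le2\mu$. On $\cV$ the operator $H=\Delta-\Lambda$ is invertible and has exactly $k+1$ negative eigenvalues.

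Let $\Gamma u=du$, viewed as a $1$-form in $L^2(\nu)$. The integral kernel of $\Gamma H^{-1}\Gamma^*$ is
\[
\sum_{\phi_j\in\cV}\frac{d\phi_j(x)\otimes d\phi_j(y)}{\lambda_j-\Lambda}.
\]
The terms with $|\mu_j-\mu|\ge1$ add up to $O(\mu^n)$, by Proposition \ref{spec}(ii). In the other terms $\lambda_j\le\mu^2$, so by Proposition \ref{spec}(i) their sum has norm at most $C\mu^{n+1}/(\Lambda-\mu^2)=C/(K\eta)$. Hence
\[
\|\Gamma H^{-1}\Gamma^*\|\le\nu(X)\Big(C\mu^n+\frac C{K\eta}\Big)\le Cc_1+\frac CK .
\]
We choose $K$ large and then $c_1$ small, so that this is less than $1$. By Lemma \ref{BS} with $M=\Id$, there is a subspace of $\cV$ of dimension $k+1$ on which $\|du\|^2+\int|du|^2d\nu\le\Lambda\|u\|^2$. By \eqref{boch}, $\|du\|\|\nabla du\|\le C\mu^3\|u\|^2$ on $\cV$. So \eqref{Q1} gives $\Lambda_k\le\Lambda+C\eta\mu^3$, and $\mu^3\le\mu^{n+1}$ because $n\ge2$.
\end{proof}

\subsection{High frequencies}
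Now some test functions may be spoiled by the perturbation. We discard them, and replace them by eigenfunctions of slightly higher frequency.

\begin{lemma}\label{high}
If $\mu\ge T_0$, then $\Lambda_k\le\big(1+C(\mu^{-1}+\eta^{1/2})\big)\lambda_k$.
\end{lemma}

\begin{proof}
Put $\tau=K(\mu^{-1}+\eta^{1/2})$, where the constant $K\ge T_0$ is chosen below. By Lemma \ref{crude} we may assume that $\tau\le1$. Let $\cV$ be spanned by the $\phi_j$ with $\mu_j\le(1+\tau)\mu$. Since $\tau\mu\ge T_0$, Proposition \ref{spec}(iii) gives
\begin{equation}\label{dim}
\dim\cV\ge k+1+c\,\tau\mu^n .
\end{equation}
Put $\Lambda=(1+2\tau)^2\mu^2$ and $b_j=\Lambda-\lambda_j$. For $\phi_j\in\cV$ we have
\[
b_j\ge\mu\big((1+2\tau)\mu-\mu_j\big)\ge\tau\mu^2 .
\]
Summing Proposition \ref{spec}(i) over unit intervals, we get at every point
\begin{equation}\label{sums}
\sum_{\phi_j\in\cV}\frac{|d\phi_j|^2}{b_j}\le\frac{C\mu^n}{\tau},\qquad
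\sum_{\phi_j\in\cV}\frac{|d\phi_j|^2}{b_j^2}\le\sum_{l\ge0}\frac{C\mu^{n-1}}{(\tau\mu+l)^2}\le\frac{C\mu^{n-2}}\tau .
\end{equation}

Give $\cV$ the Euclidean structure $b(u)=\Lambda\|u\|^2-\|du\|^2$. With respect to it, the non negative form $q_1(u)=\int|du|^2d\nu$ has trace at most $C\eta\mu^n/\tau$. Let $q_2(u)=\int h(du,du)\,dv_0$ and $h_{ij}=\int h(d\phi_i,d\phi_j)\,dv_0$. The forms $d\phi_j/\mu_j$, $j\ge1$, are orthonormal, so Bessel's inequality gives $\sum_{\phi_j\in\cV}h_{ij}^2\le4\mu^2\int|h|^2|d\phi_i|^2dv_0$. By symmetry and \eqref{sums}, the squared Hilbert-Schmidt norm of $q_2$ is
\[
\sum_{i,j}\frac{h_{ij}^2}{b_ib_j}\le\sum_{i,j}\frac{h_{ij}^2}{b_i^2}\le4\mu^2\,\|h\|^2\,\frac{C\mu^{n-2}}\tau\le\frac{C\eta\mu^n}\tau .
\]
Thus each of $q_1$ and $q_2$ has at most $C\eta\mu^n/\tau$ eigenvalues larger than $\frac12$. Consequently $q_1+q_2\le b$ on a subspace of $\cV$ of codimension at most $C\eta\mu^n/\tau$. On that subspace $q(u)\le\Lambda\|u\|^2$, by \eqref{Q2}. Since $\tau^2\ge K^2\eta$, it follows from \eqref{dim} that its dimension is at least $k+1$ when $K$ is large. Hence $\Lambda_k\le\Lambda\le(1+8\tau)\lambda_k$.
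\end{proof}

\subsection{Proof of Proposition \ref{tech}}
By \eqref{rough} we may replace $k^{1/n}$ by $\mu$ in the statement. If $\mu\le T_0$, apply Lemma \ref{crude}. Suppose that $\mu>T_0$. If $\eta\mu^n\le c_1$, apply Lemma \ref{low} and note that $\eta\mu^{n-1}\le c_1\mu^{-1}$. If $\eta\mu^n>c_1$, apply Lemma \ref{high} and note that $\mu^{-1}\le C\eta\mu^{n-1}$ and $\eta^{1/2}\le C\eta\mu^{n/2}\le C\eta\mu^{n-1}$. \qed

\section{Spectral comparison in terms of the distance and volume defects}

We now work under the assumptions of Theorem \ref{main}. We may suppose that $\eps>0$, since the case $\eps=0$ follows by passing to the limit.

\subsection{A barycenter map}
The map of \cite{Cer} comes from L.~Sabatini's version of the barycenter method of G.~Besson, G.~Courtois and S.~Gallot (see \cite{BCG,Sab} and \cite[Theorem 4.1]{Cer}). Its energy density is at most $n+O(\eps^{1/4})$. We need $n+O(\eps)$, together with an expression for the defect. To get them we transfer the distance functions of $X$ to $1$-Lipschitz functions on $Y$ and project back to $X$, an idea taken from the work of D.~Burago and S.~Ivanov on minimal fillings \cite{BI}. In this subsection the constants depend only on $n$.

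For $p\in X$ put $\rho_p^0(y)=\min_{y'\in Y}\{d_p(f(y'))+d_g(y',y)\}$. This is $1$-Lipschitz in $y$ and in $p$, and $d_p\circ f-\eps\le\rho_p^0\le d_p\circ f$ by \eqref{dist}. Let $-K_Y\le0$ be any lower bound for the Ricci curvature of $Y$, and put $\rho_p=e^{-K_Yt}e^{-t\Delta_g}\rho^0_p$. By the Bakry-\'Emery gradient estimate \cite[\S3.2]{BGL}, for $t>0$ small enough we have
\begin{equation}\label{rho}
|d\rho_p|\le1,\qquad|\rho_p-d_p\circ f|\le2\eps\qquad(p\in X).
\end{equation}
The functions $\rho_p$ are smooth, and their derivatives are continuous in $(p,y)$. Neither $K_Y$ nor $t$ appears again.

Write $\theta_p=\nabla d_p$ and $dp=dv_0(p)$. Take $0<r_1\le\frac14$ and a smooth function $\chi\ge0$ supported in $(r_1,2r_1)$, with $\int_{\R^n}\chi(|w|)\,dw=1$. For a symmetric tensor $Q$ at $x\in X$, put
\[
\cM_xQ=\int_X\chi(d_p(x))\,Q(\theta_p,\theta_p)\,\theta_p\otimes\theta_p\,dp ,
\]
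where $\theta_p$ is evaluated at $x$. In normal coordinates one finds
\[
\cM_xQ=\frac{2Q+(\tr Q)\Id}{n(n+2)}+O(r_1^2|Q|).
\]
We fix $r_1$ and $\chi$, depending only on $n$, so that $\|\cM_x^{-1}\|\le C$ and $\cM_x^{-1}\Id\ge\Id$. By \eqref{comp}, $|\nabla\cM|\le C$. For a smooth field $S$ of symmetric tensors on $X$, define
\[
a_S(x,p)=\chi(d_p(x))\,\big(\cM_x^{-1}S(x)\big)(\theta_p,\theta_p),\qquad a=a_{\Id}\ge0 .
\]
Then
\begin{equation}\label{aS}
\begin{gathered}
S=\int_Xa_S\,\theta_p\otimes\theta_p\,dp,\qquad\int_Xa\,dp=n,\\
|a_S|\le C|S|\,a,\qquad\int_X|\nabla_x(a_S\theta_p)|\,dp\le C(|S|+|\nabla S|).
\end{gathered}
\end{equation}
All integrals in $p$ below are carried by an annulus $r_1<d_p(x)<2r_1$, where $d_p$ is smooth.

For $y\in Y$ consider the vector field on $X$
\[
Z_y(x)=\int_X\big(d_p(x)-\rho_p(y)\big)\,a(x,p)\,\theta_p(x)\,dp .
\]
By \eqref{rho} and \eqref{aS}, $|Z_y(f(y))|\le2n\eps$ and $\nabla Z_y=\Id+O(d_{g_0}(x,f(y))+\eps)$. Choose a constant $r_2\le\frac14$, and then $\eps_0<r_2/(5n)$, so small that $\frac{d}{dt}\langle Z_y,\dot\gamma\rangle\ge\frac12$ along every unit speed geodesic $\gamma$ in the convex ball $B(f(y),r_2)$. Then $Z_y$ has at most one zero in this ball, and it points outwards on the sphere of radius $5n\eps$ about $f(y)$. So it has exactly one zero $F(y)$ in the ball, and $d_{g_0}(F(y),f(y))\le5n\eps$. The map $F:Y\to X$ is smooth, by the implicit function theorem and uniqueness. It is homotopic to $f$.

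From now on, quantities defined on $X$ are evaluated at $F(y)$ when they appear in a formula on $Y$. Put
\[
A=dF\,dF^t,\qquad w_p=\rho_p-d_p\circ F,\qquad e_p=|dw_p|^2+1-|d\rho_p|^2,
\]
\[
E=\int_Xa\,e_p\,dp,\qquad\xi_S=\int_Xw_p\,a_S\,\theta_p\,dp .
\]
Thus $|w_p|\le C\eps$, $e_p\ge|dw_p|^2$, and $\xi_S$ is a smooth section of $F^*TX$. The definition of $F$ says that $\xi_{\Id}=0$.

\begin{lemma}\label{pointwise}
If $\eps_0(n)$ is small enough, then at every point of $Y$
\begin{equation}\label{energy}
|dF|^2=n-E+O(\eps),\qquad0\le E\le C .
\end{equation}
If $|S|\le1$ and $\beta=\eps(1+|\nabla S|)$, then
\begin{gather}
|\xi_S|\le C\eps,\qquad|\nabla\xi_S|^2\le C(E+\beta^2),\label{xi}\\
\langle A-\Id,S\rangle=-2\langle dF,\nabla\xi_S\rangle+O(E+\beta).\label{ident}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{aS}, for any $S$,
\begin{equation}\label{dxi}
\nabla\xi_S=\int_Xa_S\,\theta_p\otimes dw_p\,dp+O\big(\eps(|S|+|\nabla S|)|dF|\big).
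\end{equation}
Take $S=\Id$ and use $dw_p=d\rho_p-dF^t\theta_p$. This gives $dF=\int a\,\theta_p\otimes d\rho_p\,dp+O(\eps|dF|)$, so $|dF|\le2n$ if $\eps_0$ is small. Now \eqref{xi} follows from \eqref{aS}, \eqref{dxi} and the Cauchy-Schwarz inequality. Next, expanding $|d\rho_p|^2=|dF^t\theta_p+dw_p|^2$ gives
\[
A(\theta_p,\theta_p)-1=-2\langle dF,\theta_p\otimes dw_p\rangle-e_p .
\]
We multiply by $a_S$, integrate in $p$ and use \eqref{dxi}:
\[
\langle A-\Id,S\rangle=-2\langle dF,\nabla\xi_S\rangle-\int_Xa_S\,e_p\,dp+O\big(\eps(|S|+|\nabla S|)\big).
\]
This implies \eqref{ident}. For $S=\Id$ it is the identity in \eqref{energy}, which forces $E\le n+C\eps$.
\end{proof}

\subsection{Integral estimates}
Every smooth map $F':Y\to X$ homotopic to $f$ is onto. So the area formula gives, for every Borel function $\varphi\ge0$ on $X$,
\begin{equation}\label{area}
\int_X\varphi\,dv_0\le\int_Y(\varphi\circ F')\,|\jac F'|\,dv_g .
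\end{equation}
By \eqref{energy} and Lemma \ref{det}(ii),
\[
|\jac F|\le1+C_3\eps-c\,(E+|A-\Id|^2),\qquad C_3=C_3(n).
\]
Taking $\varphi=1$ in \eqref{area} and using \eqref{vol}, we obtain
\begin{equation}\label{L2}
\int_Y\big(E+|A-\Id|^2\big)\,dv_g\le C\eta .
\end{equation}
Let $v_F=F_*v_g$. By \eqref{area}, the measure $\nu_0=(1+C_3\eps)v_F-v_0$ is non negative. By \eqref{vol} its mass is at most $C\eta$. Thus
\begin{equation}\label{meas}
v_0\le(1+C_3\eps)v_F,\qquad v_F\le v_0+\nu_0,\qquad|v_F-v_0|(X)\le C\eta .
\end{equation}

Define
\[
\cL(S)=\int_Y\langle A-\Id,S\circ F\rangle\,dv_g .
\]
The push-forward by $F$ of the tensor valued measure $(A-\Id)v_g$ has a Borel density $h$ with respect to $v_F$, with $|h|\le C$. By Jensen's inequality and \eqref{L2}, $\int|h|^2dv_F\le C\eta$. Hence \eqref{meas} gives
\begin{equation}\label{h}
\|h\|^2\le C\eta,\qquad\Big|\cL(S)-\int_X\langle h,S\rangle\,dv_0\Big|\le C\int_X|S|\,d|v_F-v_0| .
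\end{equation}
This bounds $\cL$ only by $O(\sqrt\eta)$. The next lemma gives a linear bound. It rests on the fact that $F$ almost minimizes the integral of $|\jac|$ in its homotopy class.

\begin{lemma}\label{weak}
For every smooth field $S$ of symmetric tensors on $X$,
\[
|\cL(S)|\le C\eta\,\|S\|_\infty+C\eps\,\|\nabla S\|_1 .
\]
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove that $|\cL(S)|\le C\eta+C\eps\|\nabla S\|_1$ when $\|S\|_\infty\le1$.

Suppose first that $\eps\|\nabla S\|_\infty\le1$. Then $\eps\le\beta\le2$, and by \eqref{L2} and \eqref{meas}
\begin{equation}\label{beta}
\int_Y(E+\beta)\,dv_g\le C\eta+\eps\|\nabla S\|_1 .
\end{equation}
Put $B=\nabla\xi_S$. By \eqref{energy} and \eqref{xi}, $|B|^2\le C(E+\beta)\le C$. Consider the maps $F_\pm=\exp_F(\pm\xi_S)$, which are homotopic to $F$. The curvature of $X$ is bounded and $|\xi_S|\le C\eps$. So the Jacobi equation shows that, up to parallel transport, $dF_\pm=dF\pm B+O(\eps^2)$. By \eqref{energy},
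\[
s_\pm:=|dF_\pm|^2-n=\pm2\langle dF,B\rangle+O(E+\beta),\qquad s_\pm^2\le C(E+\beta).
\]
Lemma \ref{det}(i) gives $|\jac F_\pm|\le1\pm\langle dF,B\rangle+C(E+\beta)$. By \eqref{area},
\[
\Vol_{g_0}(X)\le\Vol_g(Y)\pm\int_Y\langle dF,B\rangle\,dv_g+C\int_Y(E+\beta)\,dv_g .
\]
Using both signs, together with \eqref{vol} and \eqref{beta}, we get $|\int_Y\langle dF,B\rangle\,dv_g|\le C\eta+C\eps\|\nabla S\|_1$. The bound on $\cL(S)$ follows by integrating \eqref{ident}.

In general, let $S'$ be given by Lemma \ref{moll}. The first case, applied to $S'/C$, gives $|\cL(S')|\le C\eta+C\eps\|\nabla S\|_1$. Since $|h|\le C$, \eqref{meas} and \eqref{h} give
\[
|\cL(S-S')|\le C\|S-S'\|_1+C\eta\le C\eta+C\eps\|\nabla S\|_1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $u\in C^\infty(X)$ put
\[
q(u)=\int_Y|d(u\circ F)|^2\,dv_g=\int_X|du|^2\,dv_F+\cL(du\otimes du).
\]
By Lemma \ref{weak} and the Hahn-Banach theorem, $\cL=\cL_1+\cL_2$ for linear functionals with $|\cL_1(S)|\le C\eta\|S\|_\infty$ and $|\cL_2(S)|\le C\eps\|\nabla S\|_1$. By the Riesz theorem, $\cL_1$ is a tensor valued measure. Its total variation $\nu_1$ has mass at most $C\eta$. Moreover $\|\nabla(du\otimes du)\|_1\le2\|du\|\|\nabla du\|$. By \eqref{meas} and \eqref{h}, the form $q$ therefore satisfies \eqref{Q1} and \eqref{Q2}, with
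\[
\nu=\nu_0+\nu_1+C|v_F-v_0|,\qquad C_0=C_0(n,D).
\]
On the other hand $\|u\|^2\le(1+C_3\eps)\int_Y(u\circ F)^2dv_g$, by \eqref{meas}. So $u\mapsto u\circ F$ is injective, and the minimax principle gives $\lambda_k(Y,g)\le(1+C_3\eps)\Lambda_k$. The minimum in \eqref{profile} is at least $\eta/2\ge\eps/2$, so Proposition \ref{tech} implies \eqref{profile}.

Finally, $\eta k^{1-1/n}\le\eta^{1/n}$ if $\eta k\le1$, and $k^{-1/n}+\eta^{1/2}\le C\eta^{1/n}$ if $\eta k\ge1$. This proves \eqref{uniform}. \qed

\subsection{Examples: proof of Theorem \ref{sharp}}
We stretch the round metric in a ball whose radius is comparable to the wavelength. The stretching is orthogonal to the gradient of a spherical harmonic which vanishes at the centre. Here $X=\sphere^n$ and the constants depend only on $n$.

Let $\cH_i$ be the space of spherical harmonics of degree $i$. Put $N=\dim\cH_m$ and $\mu^2=m(m+n-1)$. Then $k+1=\sum_{i\le m}\dim\cH_i$, and $N$ and $k$ are comparable to $\mu^{n-1}$ and $\mu^n$. The function $x\mapsto\sqrt{x(x+n-1)}$ has derivative at least $1$, so $|\mu_j-\mu|\ge1$ whenever $\phi_j\notin\cH_m$.

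\smallskip
\emph{The harmonic.} Fix $p\in\sphere^n$ and a unit vector $e$ at $p$. Summing over $\phi_j\in\cH_m$, we have by symmetry
\[
\sum\phi_j^2=\frac{N}{\Vol(\sphere^n)},\qquad\sum d\phi_j\otimes d\phi_j=\alpha^2g_0,\qquad\alpha^2=\frac{\mu^2N}{n\Vol(\sphere^n)} .
\]
So $\alpha^2$ is comparable to $\mu^{n+1}$. The function $\phi=\alpha^{-1}\sum d_p\phi_j(e)\,\phi_j$ satisfies $\|\phi\|=1$, $\phi(p)=0$, $|d_p\phi|=\alpha$ and $\|\phi\|_\infty\le\sqrt n\,\alpha/\mu$. On each great circle $\phi$ is a trigonometric polynomial of degree at most $m\le\mu$. By Bernstein's inequality, $|d\phi|\le\sqrt n\,\alpha$ and $\nabla d\phi$ has operator norm at most $\sqrt n\,\mu\alpha$. On the ball $U=B(p,1/(4\sqrt n\,\mu))$ we thus have
\begin{equation}\label{phi}
\tfrac34\alpha\le|d\phi|\le\sqrt n\,\alpha,\qquad\mu|\phi|\le\tfrac14\alpha .
\end{equation}

\smallskip
\emph{The metric.} Since $n\ge2$ and $U$ is contractible, there is a smooth unit $1$-form $\omega$ on $U$ orthogonal to $d\phi$. Take a finite $\eps/12$-dense subset of $\sphere^n$, and join each pair of its points by a minimizing geodesic. These geodesics form a closed set of measure zero. So there is $\psi\in C_c^\infty(U)$ which vanishes on them, with $0\le\psi\le1$ and $\int\psi\,dv_0\ge\frac12v_0(U)$. For $0<t\le1$ put
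\[
b=1+t\psi,\qquad g'=g_0+(b^2-1)\,\omega\otimes\omega .
\]
Then $g_0\le g'\le4g_0$, and $g'=g_0$ along the chosen geodesics. Therefore
\begin{equation}\label{gprime}
d_{g_0}\le d_{g'}\le d_{g_0}+\eps/2,\qquad\Vol_{g'}(\sphere^n)\le(1+C_4t\mu^{-n})\Vol_{g_0}(\sphere^n).
\end{equation}

\smallskip
\emph{The eigenvalue.} Let $\mu^2<\Lambda\le\mu^2+\mu$, and consider the form $Q(u)=\int(|du|_{g'}^2-\Lambda u^2)\,dv_{g'}$. Since $dv_{g'}=b\,dv_0$,
\[
Q(u)=\langle(\Delta-\Lambda)u,u\rangle+\int_U\Big[t\psi\,(|du|^2-\Lambda u^2)-(b-b^{-1})\langle\omega,du\rangle^2\Big]dv_0 .
\]
Write the last integral as $\langle M\Gamma u,\Gamma u\rangle$, where $\Gamma u=(\cD u)|_U$ is viewed in $L^2(U)$, and $M$ is self-adjoint with $\|M\|\le Ct$. As $\Lambda\le2\mu^2$ and $\langle\omega,d\phi\rangle=0$, \eqref{phi} gives
\begin{equation}\label{first}
\langle M\Gamma\phi,\Gamma\phi\rangle\ge c_2t\mu,\qquad\|\Gamma\phi\|^2\le C\mu,
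\end{equation}
where $c_2=c_2(n)\in(0,1]$. We now fix $\Lambda=\mu^2+\frac12c_2t\mu$.

Let $m'\ge2\mu$ be an integer, and let $\cW$ be the sum of the $\cH_i$ with $i\le m'$ and $i\ne m$. Let $H$ be the restriction of $\Delta-\Lambda$ to $\cW$, and put $\cK=\Gamma H^{-1}\Gamma^*$, with $\Gamma$ restricted to $\cW$. We claim that $\|\cK\|\le C$. Indeed, the frequencies $\mu_j\le2\mu$ contribute at most $C\mu^nv_0(U)\le C$, by Proposition \ref{spec}(ii). On the span of the higher frequencies $\|\cD u\|^2\le C\langle Hu,u\rangle$, so these also contribute at most $C$.

Thus $\|\cK M\|\le\frac12$ if $t\le t_0(n)$. By Lemma \ref{BS}, $Q|_{\cW}$ is non degenerate and has exactly $k+1-N$ negative eigenvalues. Let $\tilde\phi\in\phi+\cW$ be $Q$-orthogonal to $\cW$. Then $\tilde\phi-\phi=-H^{-1}\Gamma^*M\Gamma\tilde\phi$, so $\Gamma\tilde\phi=(\Id+\cK M)^{-1}\Gamma\phi$. By \eqref{first},
\[
Q(\tilde\phi)=Q(\tilde\phi,\phi)=\mu^2-\Lambda+\langle M\Gamma\tilde\phi,\Gamma\phi\rangle\ge\tfrac12c_2t\mu-Ct^2\mu ,
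\]
which is positive after decreasing $t_0$. Hence $Q$ is positive definite on a subspace of $\cW\oplus\cH_m$ of codimension $(k+1-N)+(N-1)=k$. The integer $m'$ is arbitrarily large, and sums of spherical harmonics are dense in $H^1$. The minimax principle now gives
\[
\lambda_k(\sphere^n,g')\ge\Lambda=\Big(1+\frac{c_2t}{2\mu}\Big)\mu^2 .
\]

\smallskip
\emph{Conclusion.} Take $t=\min\{t_0,\eta\mu^n/(4C_4)\}$ and $g=(1-\eps/4)^2g'$. By \eqref{gprime}, and since the sphere has diameter $\pi<4$, we have $|d_g-d_{g_0}|\le\eps$. The ratio of the volumes is at most $(1-\eps/4)(1+\eta/4)\le1+\delta$. Finally
\[
\frac{\lambda_k(\sphere^n,g)}{\lambda_k(\sphere^n,g_0)}\ge\Big(1+\frac\eps2\Big)\Big(1+\frac{c_2t}{2\mu}\Big)\ge1+\frac\eps2+c\min\{\eta\mu^{n-1},\mu^{-1}\},
\]
and $\mu$ is comparable to $k^{1/n}$. \qed

\appendix

\section{Two determinant inequalities}

The second inequality below plays the role of \cite[Proposition A.1]{Cer}.

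\begin{lemma}\label{det}
Let $M$ be a real $n\times n$ matrix with $|M|\le R$, and put $s=|M|^2-n$. With constants depending only on $n$ and $R$:
\begin{itemize}
\item[(i)] $|\det M|\le1+\frac s2+Cs^2$;
\item[(ii)] if $s\le a-b$ with $0\le a,b\le R$, then
$|\det M|\le1+Ca-c\,(b+|MM^t-\Id|^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $t\le\exp(t-1-c(t-1)^2)$ for $0\le t\le R^2$. Multiplying over the eigenvalues of $MM^t$ gives
\[
|\det M|\le\exp\Big(\frac s2-\frac c2|MM^t-\Id|^2\Big).
\]
On bounded sets, $e^x\le1+x+Cx^2$, and $e^{x-y}\le1+Cx-cy$ when $x,y\ge0$. These give (i) and (ii) respectively.
\end{proof}

\section{Smoothing of tensor fields}

\begin{lemma}\label{moll}
Let $0<\eps\le1$, and let $S$ be a smooth field of symmetric tensors on $X$ with $\|S\|_\infty\le1$. There is another such field $S'$ with
\[
\|S'\|_\infty+\eps\|\nabla S'\|_\infty\le C,\qquad\|\nabla S'\|_1+\eps^{-1}\|S-S'\|_1\le C(1+\|\nabla S\|_1).
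\]
\end{lemma}

\begin{proof}
By \cite{JK}, every ball of a certain radius $r_3=r_3(n)$ carries harmonic coordinates in which the matrix of $g_0$, its inverse and its first derivatives are bounded by $C$. Cover $X$ by at most $C$ balls of radius $r_3/4$. Take a partition of unity $(\psi_i)$ supported in the doubled balls, with $|d\psi_i|\le C$. In the $i$-th chart, convolve the components of $\psi_iS$ with a standard mollifier at scale $c\eps$, and let $S'$ be the sum of the results. In these charts, covariant and ordinary derivatives of a tensor differ by at most $C$ times its norm. The claims therefore follow from the Euclidean estimates for convolutions.
\end{proof}

\end{document}
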